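\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Req}{\mathsf{Req}}
\newcommand{\case}{\mathsf{case}}
\newcommand{\Ar}{\mathsf{Ar}}
\newcommand{\Prog}{\mathsf{Prog}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Vict}{\mathsf{Vict}}
\newcommand{\kto}{\rightsquigarrow}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\act}{\mathsf{act}}
\newcommand{\pass}{\mathsf{pass}}
\newcommand{\opa}{\mathsf{a}}
\newcommand{\opb}{\mathsf{b}}
\newcommand{\opc}{\mathsf{c}}
\newcommand{\ope}{\mathsf{e}}

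\title{Continuous Probabilistic Strategies:\\
Tensor Completeness, Definability, and the Effect of Nondeterminism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bowler, Goncharov and Levy asked whether trace equivalence of well-founded programs with I/O and probabilistic choice is axiomatized by the tensor of the two theories. They studied discrete probability, and proposed continuous probability and the combination with nondeterminism as further settings. We answer the question in both.

For programs that sample from arbitrary Borel kernels and exchange values from arbitrary standard Borel spaces, the tensor theory is complete. No finiteness assumption, cancellation law or limit rule is needed. Moreover, a Borel strategy is definable by a well-founded program iff it terminates almost surely against every Borel counterstrategy. Victorious Borel strategies therefore form the free models of the tensor of the Giry monad with I/O.

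When nondeterminism is added, the tensor is incomplete already for finite programs over five operations. So is every set of sound equations of bounded I/O depth, and in particular every finite set of equation schemes.
\end{abstract}

\section{Introduction}

\subsection{The axiomatization problem}

Consider sequential programs that talk to a user and make random choices. The program $\Req\,k?(M_i)_{i\in\Ar(k)}$ prints $k$, waits for a reply $i$, and continues as $M_i$. Programs are well-founded: they may branch infinitely, but they contain no loops. Two programs are \emph{trace equivalent} when no user can tell them apart.

A user cannot see whether a random choice was made before or after a request. So, besides the laws of probability, we need a law saying that random choice commutes with each I/O operation. The resulting theory is the \emph{tensor} of probability and I/O \cite{Freyd,HPP}. The question is whether it proves every trace equivalence.

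\paragraph{Discrete choice.}
For nondeterminism in place of probability, the answer is yes \cite{BLP}. Bowler, Goncharov and Levy \cite{BGL} proved the same for binary probabilistic choice, and for countable probabilistic choice when all arities are finite. For infinite arities they obtained completeness after adding a cancellation law, and showed that their normal forms need not exist. They closed by proposing two further settings: continuous probability, and probability together with nondeterminism.

\paragraph{Continuous choice.}
Probabilistic programs commonly sample real numbers, print them and read them. We therefore let outputs, inputs and hidden variables range over standard Borel spaces, and allow sampling from any Borel kernel. Our main result is that \emph{the tensor theory is complete for this language, over every Borel signature} (Theorem~\ref{thm:complete}). The result covers programs with free variables, and a single derivation then serves for all values of the variables.

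\paragraph{Adding nondeterminism.}
The tensor is thus complete for nondeterminism alone and for probability alone. For their combination it fails, and adding finitely many equations cannot repair it. We prove that \emph{no set of sound equations of bounded I/O depth is complete} (Theorem~\ref{thm:nondet}).

\subsection{The completeness problem by example}

\begin{example}\label{ex:echo}
Let $M$ draw $r$ uniformly from $[0,1]$, print it, read a real $i$, and say whether $i=r$. Let $N$ do the same but always say ``no''. For each fixed $i$, the outputs of $M$ and $N$ have the same joint law. Yet a user who echoes $r$ separates the two. So traces must be defined using adaptive users, and a null set of outputs may be discarded only if it works for all later inputs.
\end{example}

\begin{example}\label{ex:guess}
Let $M$ draw a secret $\theta$ uniformly from $(0,1)$, and then a number $n$ with probability $\theta(1-\theta)^n$. It reads $n$ real guesses, answering each with ``too low'' or ``not too low'', and stops. Let $N$ have no secret. It draws $n$ with probability $1/((n+1)(n+2))$, and answers each guess by tossing a coin whose bias is the appropriate conditional probability. These programs are trace equivalent.
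\end{example}

In Example~\ref{ex:guess} both programs have the same hidden clock $n$, so we can give a proof for each $n$ and sum the results. In general there is no common clock. Conditioning lets us match any well-founded initial part of two programs, but the theory has no rule for passing to the limit. In \cite{BGL} the limit is avoided by means of uniform lower bounds on the probabilities of plays. These are unavailable here, since every single play may have probability zero.

Instead we prove an equation $M+E=N+E$ with an error term $E$ so small that it is provably a summand of both $M$ and $N$. Such a term can be cancelled without a cancellation law.

\subsection{The definability problem}

A strategy gives the law of the next output as a function of the dialogue so far. It is in effect a program with a loop. Following \cite{BGL}, we call it \emph{victorious} when no user can keep it running forever with positive probability. We show that \emph{a Borel strategy is definable iff it is victorious} (Theorem~\ref{thm:def}). The discrete case is in \cite{BGL}. In the continuous case, optimizing over inputs produces non-Borel functions, while a program must be Borel and must respond to every input. We bridge this gap with boundedness and reflection theorems from descriptive set theory.

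\subsection{Tensor of monads}

Continuous choice is modelled by the Giry monad \cite{Giry}. Together, completeness and definability describe its tensor with I/O over standard Borel spaces: the free models consist of victorious strategies (Corollary~\ref{cor:monad}).

\subsection{Related work}

The problem, the notion of victorious strategy and several proof ideas come from \cite{BGL}. Our normal forms and our splitting lemma are measurable versions of their light normal forms and their lemma for splitting off a well-founded program. The interleaving of two sequences in Proposition~\ref{prop:key} follows their proof for finitary signatures. The functions $q_\alpha$ in Section~\ref{sec:def} are a transfinite version of a function in their definability proof. Lemma~\ref{lem:local} is what replaces their finiteness assumption.

Replacing hidden randomness by a behavioural strategy goes back to Kuhn \cite{Kuhn} and, for continuous moves, Aumann \cite{Aumann}. Conditioning is used similarly for monoidal streams and effectful Mealy machines \cite{DFR,BDR}. Equality of streams is coinductive, whereas our congruence is inductive. Our language is a variant of first-order probabilistic languages such as Staton's \cite{Staton}, with I/O and without scoring.

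Maitra, Purves and Sudderth \cite{MPS} showed that a gambler can stay in a Borel set forever with probability at least $p$ iff he can do so up to each Borel stop rule. Lemmas~\ref{lem:bound} and~\ref{lem:borel} are close relatives of that theorem. We prove them directly because we need a Borel witness that is uniform in a parameter.

Probabilistic trace equivalences have been axiomatized for discrete systems with unary actions \cite{SS,RS}, also in the presence of nondeterminism \cite{PS,TG,BSV}. Our negative result depends on having a binary operation. It follows the usual method of finding an invariant of derivations \cite{Moller}, and the invariant comes from a Reed--Solomon code \cite{ReedSolomon}.

\subsection{Structure of paper}

Section~\ref{sec:prelim} collects the facts that we quote. Sections~\ref{sec:traces} and~\ref{sec:tensor} introduce the language and its theory, and Section~\ref{sec:nf} gives normal forms. Definability and completeness are proved in Sections~\ref{sec:def} and~\ref{sec:complete}. Section~\ref{sec:nondet} treats nondeterminism, and Section~\ref{sec:monads} treats monads.

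\section{Preliminaries}\label{sec:prelim}

\subsection{Kernels}

A \emph{space} is a standard Borel space, possibly empty. A \emph{kernel} $\kappa\colon X\kto Y$ is a Borel map from $X$ to the probability measures on $Y$. We write $\kappa;\lambda$ for composition, and regard Borel maps as kernels via Dirac measures.

\begin{itemize}
\item[(F1)] \emph{Disintegration} \cite[Prop.~7.27]{BS}. Let $\kappa\colon X\kto Y$ be a kernel and $o\colon Y\to K$ a Borel map. There are a Borel set $H\subseteq X\times K$ and kernels $\pi\colon X\kto H$ and $\lambda\colon H\kto Y$ with $\kappa=\pi;\lambda$, such that each $\pi(x)$ is concentrated on $\{x\}\times K$ and each $\lambda(x,k)$ on $o^{-1}(k)$.
\item[(F2)] \emph{Randomization} \cite[Lemma~3.22]{Kallenberg}. For every kernel $\kappa$ there is a Borel map $F$ such that $F(x,r)$ has law $\kappa(x)$ when $r$ is uniform on $[0,1]$.
\end{itemize}

\subsection{Analytic sets}

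A function $u$ from a space to $[0,1]$ is \emph{lower semianalytic} (lsa) when each set $\{u<r\}$ is analytic. Then $\{u>h\}$ is coanalytic for every Borel function $h$.

\begin{itemize}
\item[(F3)] \cite[\S7.7]{BS}. Lsa functions are universally measurable. They are closed under countable suprema, Borel substitution and integration against kernels. If $u$ is lsa on a Borel set $D\subseteq X\times I$, then so is $u^*(x)=\inf_{i\in D_x}u(x,i)$, where $\inf\emptyset=1$. For each finite measure $\mu$ on $X$ and $\varepsilon>0$, there is a Borel partial map $\rho$ with graph in $D$, defined at $\mu$-almost every $x$ with $D_x\ne\emptyset$, such that $u(x,\rho(x))\le u^*(x)+\varepsilon$.
\item[(F4)] \emph{Boundedness} \cite[31.1]{Kechris}. A well-founded analytic relation on a space has countable rank.
\item[(F5)] \emph{Novikov separation} \cite[28.5]{Kechris}. If countably many coanalytic sets $C_n$ cover a space, then it has a partition into Borel sets $B_n\subseteq C_n$.
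\item[(F6)] \emph{Reflection} \cite[35.10]{Kechris}. Let $\Psi$ be a property of subsets of a space $W$. Suppose that $\{z:\Psi(P_z)\}$ is coanalytic for every space $Z$ and coanalytic $P\subseteq Z\times W$. Then every coanalytic set satisfying $\Psi$ has a Borel subset satisfying $\Psi$.
\end{itemize}

\begin{lemma}\label{lem:reflect}
Let $\pi\colon X\kto H$ be a kernel, $u$ lsa on $H$, and $h$ Borel on $X$, with $\int u\,d\pi(x)>h(x)$ for all $x$. Then there is a Borel function $v$ with $0\le v\le u$ and $\int v\,d\pi(x)>h(x)$ for all $x$.
\end{lemma}
\begin{proof}
For $B\subseteq H\times[0,1)$, let $\Psi(B)$ say that $(\pi(x)\otimes\mathrm{Leb})(B)>h(x)$ for all $x$. The indicator of a coanalytic set is lsa, so (F3) gives the hypothesis of (F6). The coanalytic set $\{(y,r):r<u(y)\}$ satisfies $\Psi$. Take a Borel subset $B$ satisfying $\Psi$, and put $v(y)=\mathrm{Leb}(B_y)$.
\end{proof}

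\section{Programs and Traces}\label{sec:traces}

\subsection{Programs}

A \emph{Borel signature} $S$ consists of a space $K$ of outputs, a space $I$ of inputs, and a Borel set $\Ar\subseteq K\times I$. Its section $\Ar(k)$ is the \emph{arity} of $k$, and may be empty. For a Borel map $o\colon X\to K$, put
\[
X.o=\{(x,i):i\in\Ar(o(x))\}.
\]
The \emph{context} of a program is the space of values of its free variables.

\begin{definition}
The sets $\Prog(X)$ of programs in context $X$ are generated inductively by three rules.\footnote{To avoid size issues, take contexts from a fixed set of spaces closed under the constructions used below.}
\begin{enumerate}
\item If $o\colon X\to K$ is Borel and $M\in\Prog(X.o)$, then $\Req\,o?M\in\Prog(X)$.
\item If $\kappa\colon X\kto Y$ and $M\in\Prog(Y)$, then $\kappa\cdot M\in\Prog(X)$.
\item If $(X_n)_n$ is a countable Borel partition of $X$ and $M_n\in\Prog(X_n)$, then $\case(M_n)_n\in\Prog(X)$.
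\end{enumerate}
\end{definition}

At $x$, the first program prints $o(x)$, reads $i$, and runs $M$ at $(x,i)$. The second draws $y$ from $\kappa(x)$ and runs $M$ at $y$. It includes substitution as the case where $\kappa$ is a map. The induction starts from the empty case statement in the empty context. A closed program is one whose context is a single point.

\subsection{Plays and strategies}

An \emph{active play} over $X$ is a sequence $x.k_0.i_0\ldots k_{n-1}.i_{n-1}$ with $n\ge0$, $x\in X$ and $i_m\in\Ar(k_m)$. Its \emph{root} is $x$. A \emph{passive play} has the form $s.k$ with $s$ active and $k\in K$. The plays over $X$ form a space. We write $|t|$ for the number of outputs in $t$, and $s\sqsubset t$ when $s$ is a proper prefix of $t$.

A \emph{tree} is a Borel set of plays that is closed under prefixes and under inputs. The latter means that if it contains $s.k$, then it contains $s.k.i$ for all $i\in\Ar(k)$.

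\begin{definition}
A \emph{strategy} over $X$ is a pair $(G,\sigma)$, where $G\supseteq X$ is a tree and $\sigma\colon G_\act\kto G_\pass$ is a kernel from its active to its passive plays, with each $\sigma(s)$ concentrated on plays of the form $s.k$. We write $\sigma(dk|s)$ for the law of $k$. A \emph{substrategy} is a strategy over $X$ obtained by restricting $\sigma$ to a smaller tree.
\end{definition}

\subsection{Trace semantics}

A \emph{counterstrategy} is a Borel partial map $\rho$ from passive plays, with the root omitted, to inputs, such that $\rho(s.k)\in\Ar(k)$ whenever it is defined.

Given a strategy, a counterstrategy $\rho$ and a root $x$, play proceeds as follows. At an active play $s$ we draw $k$ from $\sigma(dk|s)$. We then move to $s.k.\rho(s.k)$ if this is defined, and otherwise stop at $s.k$. Let $\Tr_\rho(\sigma)(x)$ be the law of the stopped play, with the root omitted. It is a subprobability measure, and is unchanged on passing to a substrategy.

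For a program $M$, a value $x$ and a rootless active play $h$, we define a probability measure $\Run_\rho(M)(x,h)$ on rootless passive plays, Borel in $(x,h)$:
\begin{align*}
\Run_\rho(\Req\,o?M)(x,h)&=\begin{cases}\Run_\rho(M)((x,i),\,h.o(x).i)&\text{if }\rho(h.o(x))=i,\\ \delta_{h.o(x)}&\text{if $\rho(h.o(x))$ is undefined,}\end{cases}\\
\Run_\rho(\kappa\cdot M)(x,h)&=\int\Run_\rho(M)(y,h)\,\kappa(x)(dy),\\
\Run_\rho(\case(M_n)_n)(x,h)&=\Run_\rho(M_n)(x,h)\qquad(x\in X_n).
\end{align*}
Let $\Tr_\rho(M)(x)$ be the case where $h$ is empty.

\begin{definition}
Two programs or strategies over $X$ are \emph{trace equivalent} when they have the same $\Tr_\rho(-)(x)$ for all $\rho$ and $x$. A strategy is \emph{definable} when it is trace equivalent to a program. It is \emph{victorious} when $\Tr_\rho(\sigma)(x)$ has mass $1$ for all $\rho$ and $x$.
\end{definition}

\section{Tensor-Equivalence}\label{sec:tensor}

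\subsection{The laws}

\begin{definition}
\emph{Tensor-equivalence} $\equiv$ is the least congruence on programs containing the following laws, where $\iota_n\colon X_n\to X$ are the inclusions of a countable Borel partition.
\begin{gather}
\mathrm{id}\cdot M\equiv M,\qquad \kappa\cdot(\lambda\cdot M)\equiv(\kappa;\lambda)\cdot M,\tag{P}\\
\iota_n\cdot\case(M_m)_m\equiv M_n,\qquad M\equiv\case(\iota_n\cdot M)_n,\tag{C}\\
\kappa\cdot\Req\,o'?M\equiv\Req\,o?(\kappa^+\cdot M).\tag{T}
\end{gather}
In (T), the maps $o\colon X\to K$ and $o'\colon Y\to K$ and the kernel $\kappa\colon X\kto Y$ must satisfy $o'(y)=o(x)$ for every $x$ and $\kappa(x)$-almost every $y$. The kernel $\kappa^+\colon X.o\kto Y.o'$ sends $(x,i)$ to the law of $(y,i)$, where $y$ is drawn from $\kappa(x)$.
\end{definition}

The laws (P) are the continuous form of the $\omega$-convex laws, and (C) are the usual laws for case statements. The commutation law (T) says that a choice which does not affect the next output can be postponed until after the next input.

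\begin{proposition}\label{prop:sound}
Tensor-equivalent programs have the same $\Run_\rho$ for all $\rho$, and so are trace equivalent.
\end{proposition}
\begin{proof}
Having the same $\Run_\rho$ is a congruence, and it validates (P) and (C). At $(x,h)$, both sides of (T) give $\int\Run_\rho(M)((y,i),h.o(x).i)\,\kappa(x)(dy)$ if $\rho(h.o(x))=i$, and both give $\delta_{h.o(x)}$ if $\rho$ is undefined there.
\end{proof}

\subsection{Weighted programs}

It is convenient to allow total mass other than $1$. A \emph{weighted program} in context $X$ is a pair $A=(w,M)$, where the \emph{weight} $w\colon X\to[0,\infty)$ is Borel and $M$ is a $\equiv$-class of programs in context $\{w>0\}$. We identify $\equiv$-classes in context $X$ with weighted programs of weight $1$. Thus an equality of weighted programs always stands for a derivable equation.

Let $\mu$ be an s-finite kernel from $X$ to $Y$, that is, a countable sum of Borel families of finite measures. Suppose that $(w,M)$ has context $Y$ and that $w'(x)=\int w\,d\mu(x)$ is finite for all $x$. Put
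\[
\mu\cdot(w,M)=(w',\kappa\cdot M),\qquad\text{where }\kappa(x)(dy)=\frac{w(y)\,\mu(x)(dy)}{w'(x)}\text{ for }w'(x)>0.
\]
By (P), this action respects identities and composition. By (C), weighted programs on the parts of a countable Borel partition glue uniquely. We obtain three derived operations:
\begin{itemize}
\item restriction to a Borel subset, by taking $\mu$ to be the inclusion;
\item the multiple $hA$ for a Borel $h\ge0$, by taking $\mu(x)=h(x)\delta_x$;
\item a sum $\sum_nA_n$ of finite total weight, by gluing over $X\times\nats$ and using counting measure on $\nats$.
\end{itemize}
Two ways of combining the same weighted programs agree whenever their composite kernels agree. In particular, sums can be reordered and regrouped, they commute with $\mu\cdot(-)$, and $\sum_nh_nA=(\sum_nh_n)A$. We do not assume that addition is cancellative.

Finally, let $v\colon X\to[0,\infty)$ be Borel, and let $A=(w,M)$ have context $X.o$ and weight $w(x,i)=v(x)$. Put $\Req^v o?A=(v,\Req\,o?M)$, with $o$ restricted to $\{v>0\}$. Applying (T) to the normalized kernels above shows that this operation commutes with restriction and that
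\begin{equation}\label{eq:linear}
h\,\Req^vo?A=\Req^{hv}o?(hA),\qquad
\sum_n\Req^{v_n}o?A_n=\Req^{\sum_nv_n}o?\sum_nA_n.
\end{equation}

\section{Well-founded Normal Forms}\label{sec:nf}

\subsection{Martingales}

Fix a strategy $(G,\sigma)$ over $X$. We represent the parts of $\sigma$, which are the play-measures of \cite{BGL}, by their densities.

\begin{definition}
\begin{enumerate}
\item A \emph{martingale} is a Borel function $f\colon G\to[0,\infty)$ such that
\[
f(s)=\int f(s.k)\,\sigma(dk|s)\qquad\text{and}\qquad f(s.k.i)=f(s.k).
\]
\item A tree $T\subseteq G$ is \emph{ranked} when there is a Borel map $r$ from $T$ to a countable ordinal such that $s\sqsubset t$ implies $r(t)<r(s)$.
\item A martingale is \emph{well-founded} when it vanishes outside some ranked tree.
\item A \emph{decomposition} of $\sigma$ is a sequence $(f_j)_{j\in\nats}$ of well-founded martingales with $\sum_jf_j=1$ everywhere on $G$.
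\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:trees}
\begin{enumerate}
\item A finite union of ranked trees is ranked.
\item Let $U$ and $T_0\subseteq T_1\subseteq\cdots$ be ranked trees, and let $J\colon U\to\nats$ be Borel. Then the following tree is ranked:
\[
U[J]=U\cup\{t: t\in T_{J(s)}\text{ for some prefix $s$ of $t$ with }s\in U\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), give each play the largest of its ranks in the trees that contain it. For (2), let the countable ordinal $\alpha$ exceed all ranks used in the $T_n$. Give $t\in U$ the rank $\alpha+r_U(t)$. Give $t\notin U$ its rank in $T_n$, where $n$ is the largest value of $J$ on the prefixes of $t$ in $U$. This $n$ does not change when $t$ is extended.
\end{proof}

Given a decomposition $(f_j)$, we always take $T_0\subseteq T_1\subseteq\cdots$ to be ranked trees such that $f_j$ vanishes outside $T_j$.

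\subsection{The program of a well-founded martingale}

Let $o\colon G_\pass\to K$ return the last output. Then $G_\pass.o$ is the set of active plays of $G$ other than roots. For a martingale $f$ and a weighted program $A$ of weight $f$ in context $G_\act$, put
\[
\Step_f(A)=\sigma\cdot\Req^fo?A,
\]
where $A$ is restricted to $G_\pass.o$. This again has context $G_\act$ and weight $f$. Informally, at $s$ it is
\[
\int\Req\,k?\bigl(A(s.k.i)\bigr)_i\;\sigma(dk|s).
\]
We say that $A$ \emph{solves} $f$ when $\Step_f(A)=A$. By \eqref{eq:linear}, we have
\begin{equation}\label{eq:step}
\Step_{\sum_jf_j}\Bigl(\sum_jA_j\Bigr)=\sum_j\Step_{f_j}(A_j)
\end{equation}
whenever $\sum_jf_j$ is finite.

\begin{lemma}\label{lem:rec}
Let $f$ be a martingale, $T$ a ranked tree, and $B$ a weighted program of weight $f$ in context $G_\act\setminus T$. There is a unique weighted program $A$ of weight $f$ in context $G_\act$ that agrees with $B$ outside $T$ and with $\Step_f(A)$ on $T$.
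\end{lemma}
\begin{proof}
Requests commute with restriction. So the restriction of $\Step_f(A)$ to a Borel set $D$ is constructed from the restriction of $A$ to $\{s.k.i\in G:s\in D\}$. If $D$ consists of the active plays of rank $\beta$, then these successors have smaller rank or lie outside $T$. Hence $A$ is determined on each rank by recursion. There are countably many ranks, so the pieces glue uniquely.
\end{proof}

A well-founded martingale $f$ therefore has exactly one solution: apply the lemma to a ranked tree outside which $f$ vanishes. We call this solution $[f]$, and write $\Phi(f)$ for its restriction to the roots $X$.

\begin{lemma}\label{lem:phi}
\begin{enumerate}
\item If $f$ is well-founded and is a countable sum of martingales $f_j$, then $\Phi(f)=\sum_j\Phi(f_j)$. Also $\Phi(cf)=c\,\Phi(f)$ for constants $c\ge0$.
\item If $A$ solves the constant martingale $1$, and $g\le1$ is well-founded, then $A=[g]+B$ for some $B$.
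\item Let $(G',\sigma')$ be a strategy over a Borel subset of $X$, with corresponding map $\Phi'$. Let $g$ be a martingale for $\sigma$ that vanishes outside $G'$ and satisfies
\[
g(s.k)\,\sigma(dk|s)=g(s)\,\sigma'(dk|s)\qquad\text{for all active }s\in G\cap G'.
\]
For every well-founded martingale $f$ for $\sigma'$, the product $gf$, extended by zero, is a well-founded martingale for $\sigma$, and $\Phi(gf)=g\,\Phi'(f)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The $f_j$ are well-founded since $f_j\le f$. By \eqref{eq:step}, the sum $\sum_j[f_j]$ solves $f$. Likewise $c[f]$ solves $cf$.

(2) Let $g$ vanish outside the ranked tree $T$. Lemma~\ref{lem:rec} gives $B$ of weight $1-g$ that agrees with $A$ outside $T$ and with $\Step_{1-g}(B)$ on $T$. Then $[g]+B$ agrees with $A$ outside $T$, and with $\Step_1([g]+B)$ on $T$. By uniqueness it equals $A$.

(3) The displayed equation shows that $gf$ is a martingale. It vanishes outside $G\cap T$, for any ranked tree $T$ outside which $f$ vanishes. Let $A$ solve $f$ for $\sigma'$. On $G\cap G'$ we have
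\[
\Step_{gf}(gA)=\sigma\cdot\bigl(g\,\Req^fo?A\bigr)=g\,\bigl(\sigma'\cdot\Req^fo?A\bigr)=gA,
\]
and elsewhere both sides have weight zero. So $gA=[gf]$.
\end{proof}

Taking $g=1$ in (3) shows that $\Phi$ is unchanged on passing to a substrategy.

\subsection{Existence of normal forms}

\begin{definition}
A \emph{normal form} of $M\in\Prog(X)$ is a strategy over $X$ together with a decomposition $(f_j)$ such that $M=\sum_j\Phi(f_j)$.
\end{definition}

\begin{lemma}\label{lem:trace}
If $(f_j)$ is a decomposition of $\sigma$, then $\sum_j\Phi(f_j)$ is trace equivalent to $\sigma$. In particular, $\sigma$ is definable and victorious.
\end{lemma}
\begin{proof}
By \eqref{eq:step}, the program $A=\sum_j[f_j]$ solves $1$. Fix $\rho$, and let $R(s)=\Run_\rho(A)(s,h)$, where $h$ is $s$ without its root. By Proposition~\ref{prop:sound}, the equation $A=\Step_1(A)$ says that $R(s)$ is obtained by playing one round of $\sigma$ against $\rho$, and continuing with $R$ unless play has stopped. The measure $R(s)$ is concentrated on plays with more than $|s|$ outputs. So, unfolding $n$ times, $R(x)$ and $\Tr_\rho(\sigma)(x)$ agree on plays with at most $n$ outputs. This holds for all $n$, and $R(x)$ has mass $1$.
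\end{proof}

\begin{lemma}\label{lem:regroup}
If $M$ has a normal form, then it has one in which $f_j=2^{-j-1}$ at all roots.
\end{lemma}
\begin{proof}
For each root $x$, divide $[0,1)$ into consecutive half-open intervals $I_j(x)$ of lengths $f_j(x)$. Let $\lambda_{n,j}(x)$ be the proportion of $I_j(x)$ that lies in $[1-2^{-n},1-2^{-n-1})$. If $I_j(x)$ is empty, put $\lambda_{j,j}(x)=1$ and $\lambda_{n,j}(x)=0$ for $n\ne j$. Regard these numbers as functions of a play through its root, and put $g_n=\sum_j\lambda_{n,j}f_j$.

Then $\sum_ng_n=1$, and $g_n=2^{-n-1}$ at roots. For given $n$ and $x$, there is a largest $j=J(x)$ with $\lambda_{n,j}(x)\ne0$. So $g_n$ vanishes outside $X[J]$ and is well-founded. Two uses of Lemma~\ref{lem:phi}(1) give
\[
\sum_n\Phi(g_n)=\sum_{n,j}\Phi(\lambda_{n,j}f_j)=\sum_j\Phi(f_j).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mix}
Let $p_n\colon X\to[0,1]$ be countably many Borel functions with sum $1$. If each $M_n\in\Prog(\{p_n>0\})$ has a normal form, then so does $\sum_np_nM_n$.
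\end{lemma}
\begin{proof}
Let $M_n$ have the normal form $(G_n,\sigma_n,(f_{n,j})_j)$. By recursion on the length of plays, we construct a strategy $(G,\sigma)$ and martingales $g_n$ with sum $1$, such that $g_n$ vanishes outside $G_n$. At roots put $g_n=p_n$.

At an active play $s$, consider the law $g_n(s)\,\sigma_n(dk|s)$ of a pair $(n,k)$. Let $\sigma(dk|s)$ be its marginal. Let $g_n(s.k)$ be the conditional probability of $n$ given $k$, which (F1) provides on a Borel set of plays $s.k$. Then
\[
g_n(s.k)\,\sigma(dk|s)=g_n(s)\,\sigma_n(dk|s).
\]
Discard those $s.k$ such that, for some $n$, we have $g_n(s.k)>0$ and $s.k\notin G_n$. They form a Borel set that is null for each $\sigma(s)$. Put the remaining $s.k$, and all their successors $s.k.i$, into $G$, with $g_n(s.k.i)=g_n(s.k)$.

By Lemma~\ref{lem:phi}(3), the products $g_nf_{n,j}$ form a decomposition of $\sigma$, and $\sum_j\Phi(g_nf_{n,j})=p_nM_n$.
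\end{proof}

\begin{proposition}\label{prop:nf}
Every program has a normal form.
\end{proposition}
\begin{proof}
We show by induction on $M\in\Prog(Y)$ that $\kappa\cdot M$ has a normal form for every kernel $\kappa\colon X\kto Y$.

If $M=\lambda\cdot M'$, use (P). If $M=\case(M_n)_n$ for a partition $(Y_n)_n$, then $\kappa\cdot M=\sum_np_n(\kappa_n\cdot M_n)$. Here $p_n(x)=\kappa(x)(Y_n)$, and $\kappa_n$ is $\kappa$ conditioned on $Y_n$. So Lemma~\ref{lem:mix} applies.

If $M=\Req\,o'?M'$, factor $\kappa=\pi;\lambda$ through $H\subseteq X\times K$ by applying (F1) to $o'$. Let $o\colon H\to K$ be the projection. By (P) and (T),
\[
\kappa\cdot M\equiv\pi\cdot\Req\,o?(\lambda^+\cdot M').
\]
By induction and Lemma~\ref{lem:regroup}, the program $\lambda^+\cdot M'$ has a normal form $(G',\sigma',(f'_j))$ with $f'_j=2^{-j-1}$ on the roots $H.o$. Regard $H$ and $H.o$ as sets of plays $x.k$ and $x.k.i$. Put $G=X\cup H\cup G'$. Let $\sigma$ be $\pi$ on $X$ and $\sigma'$ elsewhere. Extend $f'_j$ to $f_j$ by the value $2^{-j-1}$ on $X\cup H$.

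This is a decomposition, since two levels can be added below the roots of a ranked tree. The restriction of $[f_j]$ to $G'$ solves $f'_j$, so
\[
\Phi(f_j)=\pi\cdot\Req^{2^{-j-1}}o?\Phi'(f'_j).
\]
Summing over $j$ by \eqref{eq:linear} gives $\kappa\cdot M$.
\end{proof}

\section{Victorious Strategies Are Definable}\label{sec:def}

For a strategy $(G,\sigma)$ and a countable ordinal $\alpha$, define
\[
q_{<\alpha}=\sup_{\beta<\alpha}q_\beta,\qquad
u_\alpha(s.k)=\inf_{i\in\Ar(k)}q_{<\alpha}(s.k.i),\qquad
q_\alpha(s)=\int u_\alpha(s.k)\,\sigma(dk|s),
\]
where $\sup\emptyset=0$ and $\inf\emptyset=1$. These functions increase with $\alpha$, and are lsa by (F3). Intuitively, $q_\alpha(s)$ is the probability of terminating from $s$ within ordinal time $\alpha$, against the worst user.

\begin{lemma}\label{lem:bound}
If $\sigma$ is victorious, then there is a countable $\alpha$ such that $q_\alpha(x)\ge\frac34$ for all roots $x$.
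\end{lemma}
\begin{proof}
Consider the space of measures on $G_\act$ whose mass lies in $(\frac14,1]$. Write $\nu'\prec\nu$ when $\nu'$ gives no mass to roots, and its image under deletion of the last input is at most $\nu;\sigma$. This relation is Borel, since inequality of finite measures can be tested on a countable generating algebra. Let $\mathcal R$ be the analytic set of measures reachable from some $\delta_x$, with $x\in X$, by a finite $\prec$-descending chain.

We claim that $\prec$ is well-founded on $\mathcal R$. If not, there is a chain $\delta_x=\nu_0\succ\nu_1\succ\cdots$. Each $\nu_n$ is concentrated on plays with root $x$ and $n$ outputs. Let $\mu_n\le\nu_n;\sigma$ be the image of $\nu_{n+1}$ under deletion of the last input. Consider the following randomized user. At a passive play $t$ with $n+1$ outputs, the user continues with probability given by the density of $\mu_n$ with respect to $\nu_n;\sigma$. The input is then drawn from the conditional distribution of $\nu_{n+1}$ given $t$. The user stops where (F1) provides no such distribution.

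Against this user, the active play after $n$ rounds has law $\nu_n$. So play lasts forever with probability at least $\frac14$. By (F2), the user's decisions can be written as Borel functions of the play and of independent uniform variables $r_0,r_1,\ldots$, one for each round, stopping if an invalid input is proposed. Each value of $(r_n)_n$ gives a counterstrategy. By Fubini's theorem, one of them keeps play going forever with positive probability. This contradicts victory and proves the claim.

By (F4), the ranks of the members of $\mathcal R$ are bounded by a countable ordinal $\alpha$. It now suffices to show, by induction on $\beta$, that
\[
\int(1-q_\beta)\,d\nu\le\tfrac14\qquad\text{for each $\nu\in\mathcal R$ of rank $\beta$.}
\]
Suppose that this fails for $\nu$, so that $\int(1-u_\beta)\,d(\nu;\sigma)>\frac14$. The integrand vanishes at passive plays that admit no input. At the others, use (F3) to select an input that nearly attains the infimum $u_\beta$. Appending this input transports a restriction of $\nu;\sigma$ to a measure $\nu'$ with $\int(1-q_{<\beta})\,d\nu'>\frac14$. Then $\nu'$ has mass greater than $\frac14$, and $\nu'\prec\nu$. So $\nu'$ lies in $\mathcal R$ and has some rank $\gamma<\beta$. Since $q_\gamma\le q_{<\beta}$, this contradicts the induction hypothesis.
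\end{proof}

\begin{lemma}\label{lem:borel}
Let $(G,\sigma)$ be any strategy over $X$, and let $\alpha$ be countable. Let $h\colon X\to[0,1]$ be Borel, with $h(x)<q_\alpha(x)$ whenever $h(x)>0$. Then $h$ extends to a well-founded martingale $f\le1$.
\end{lemma}
\begin{proof}
We use induction on $\alpha$, for all strategies at once. Put $f=0$ on all plays whose root has $h=0$. We may then assume that $h>0$ everywhere.

Lemma~\ref{lem:reflect} gives a Borel function $v\le u_\alpha$ on the plays $x.k\in G$ such that $\int v(x.k)\,\sigma(dk|x)>h(x)$. Multiply $v$ by a Borel function of $x$, with values less than $1$, so that this integral equals $h(x)$. Now $v(x.k)<u_\alpha(x.k)$ whenever $v(x.k)>0$.

Let $Y$ be the Borel set of plays $x.k.i$ with $v(x.k)>0$. It is covered by the coanalytic sets
\[
\{x.k.i\in Y: v(x.k)<q_\beta(x.k.i)\}\qquad(\beta<\alpha).
\]
By (F5), it has a partition into Borel subsets $Y_\beta$ of these sets. The extensions of members of $Y_\beta$ form a strategy over $Y_\beta$, with the same functions $q_\gamma$. By induction, the function $x.k.i\mapsto v(x.k)$ on $Y_\beta$ extends to a well-founded martingale $f_\beta\le1$ for that strategy.

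Let $f$ be $h$ on roots, $v$ on plays $x.k$, and $f_\beta$ on the extensions of members of $Y_\beta$. Let it be zero elsewhere. The countably many ranked trees for the $f_\beta$ are disjoint. Together with the plays that have at most one output, they form a ranked tree outside which $f$ vanishes.
\end{proof}

\begin{proposition}\label{prop:decomp}
Every victorious strategy has a substrategy with a decomposition.
\end{proposition}
\begin{proof}
We construct well-founded martingales $f_j$, equal to $2^{-j-1}$ at roots, with all partial sums at most $1$. Given $f_0,\ldots,f_{j-1}$, put $g=1-\sum_{l<j}f_l$. Let $G_g$ consist of the plays all of whose prefixes have $g>0$. On this tree, put
\[
\sigma_g(dk|s)=\frac{g(s.k)}{g(s)}\,\sigma(dk|s).
\]
This is a strategy over $X$. Against any counterstrategy, its probability of surviving $n$ rounds is at most $2^j$ times that of $\sigma$, because $g\le1$ and $g=2^{-j}$ at roots. So it is victorious. Lemmas~\ref{lem:bound} and~\ref{lem:borel} give a well-founded martingale $f\le1$ for $\sigma_g$ that equals $\frac12$ at roots. Let $f_j$ be $gf$ on $G_g$ and zero elsewhere. This is a well-founded martingale for $\sigma$, and $f_j\le g$.

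The martingale $1-\sum_jf_j$ vanishes at roots. If it vanishes at $s$, then it vanishes at $s.k$ for almost every $k$. Hence the plays along which it is identically zero form a substrategy, on which $(f_j)$ is a decomposition.
\end{proof}

\begin{theorem}[Definability]\label{thm:def}
Over any Borel signature, a strategy is definable iff it is victorious. Every program is trace equivalent to such a strategy.
\end{theorem}
\begin{proof}
A definable strategy is victorious because each $\Tr_\rho(M)(x)$ has mass $1$. The converse follows from Proposition~\ref{prop:decomp} and Lemma~\ref{lem:trace}. The last claim follows from Proposition~\ref{prop:nf} and Lemma~\ref{lem:trace}.
\end{proof}

The same machinery handles the null sets of Example~\ref{ex:echo}. Trace equivalence provides exceptional sets that depend on the counterstrategy, and we need a single Borel set.

\begin{lemma}\label{lem:common}
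Trace equivalent victorious strategies $(G,\sigma)$ and $(G',\sigma')$ have a common substrategy.
\end{lemma}
\begin{proof}
Let $D$ be the Borel set of active $s\in G\cap G'$ with $\sigma(s)\ne\sigma'(s)$. Fix a root and a counterstrategy. Both strategies stop almost surely, with the same law. So the active play after $n$ rounds has the same subprobability law $\nu_n$ for both, and $\nu_n;\sigma=\nu_n;\sigma'$. Since the Borel sets of $K$ are countably generated, $\nu_n(D)=0$.

Extend the signature by a new output $\bot$ with exactly one input. Define a strategy that follows $\sigma$ within $G\cap G'$ until it first meets $D$, and from then on outputs $\bot$ forever. By the previous paragraph it meets $D$ with probability zero, so it is victorious. By Proposition~\ref{prop:decomp}, it has a substrategy $G''$ with a decomposition.

Suppose that $s\in G''\cap D$. Then $G''$ contains the whole infinite continuation of $s$ by $\bot$, and every martingale is constant along it. So every well-founded martingale vanishes at $s$, which is impossible for a decomposition. Thus $G''$ avoids $D$, and is a common substrategy.
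\end{proof}

\section{Completeness for Borel Signatures}\label{sec:complete}

It remains to compare two decompositions of one strategy. Their partial sums need not converge uniformly on a ranked tree. So we shall approximate $\sum_jf_j$ in a different way, keeping a number of summands that depends on the play. The following lemma does this with an arbitrarily small error.

\begin{lemma}\label{lem:local}
Let $(f_j)$ be a decomposition of $\sigma$, let $U\supseteq X$ be a ranked tree, and let $0<\varepsilon\le1$. There are a ranked tree $U'\supseteq U$ and martingales $a_j,c_j$, all vanishing outside $U'$, such that:
\begin{enumerate}
\item $f_j1_U\le a_j\le f_j+c_j$;
\item $\sum_jc_j\le\varepsilon$;
\item $a_j=f_j$ whenever $f_j$ vanishes outside $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\delta=\varepsilon/5$. For $t\in G$, let $J(t)$ be the least number $J$ such that
\[
\sum_{j>J}f_j(t')\le\delta\,2^{-|t'|}\qquad\text{for every prefix $t'$ of $t$, including $t$.}
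\]
The function $J$ is Borel and nondecreasing along plays, and $J(s.k.i)=J(s.k)$. Put $U'=U[J]$.

For an active play $s$ and an extension $t$ of it, put
\[
\gamma_s(t)=\frac{\sum_{j\le J(s)}f_j(t)}{\sum_{j\le J(s)}f_j(s)}.
\]
The denominator is at least $\frac12$. So $\gamma_s$ satisfies the martingale equations on the extensions of $s$, is at most $2$, equals $1$ at $s$, and vanishes outside $T_{J(s)}$.

We use $\gamma_s$ to confine a martingale $f$ to a tree $P\subseteq G$, by diverting the mass that is about to leave $P$. For active $s$, put
\[
\ell^P_f(s)=1_P(s)\int f(s.k)\,1_{G\setminus P}(s.k)\,\sigma(dk|s),
\]
and define
\[
f^P(t)=f(t)1_P(t)+\sum_{s\sqsubset t,\ s\text{ active}}\ell^P_f(s)\,\gamma_s(t).
\]
This is a martingale. Indeed, on passing from an active $t$ to the average over $t.k$, the first term loses $\ell^P_f(t)$, and the sum gains a new term with average $\ell^P_f(t)$. Appending an input changes neither term.

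Write $t_U$ for the longest prefix of $t$ in $U$, and consider the trees
\[
P_j=U\cup\{t\in G:j\le J(t_U)\},\qquad Q_j=\{t\in U:j>J(t)\}.
\]
Put $a_j=f_j^{P_j}$ and $c_j=f_j^{Q_j}$.

Suppose that $s\in P_j$ and $s.k\notin P_j$. Then $s\in U$, $s.k\notin U$ and $j>J(s)$. Hence $s\in Q_j$ and $s.k\notin Q_j$. Therefore $\ell^{P_j}_{f_j}\le\ell^{Q_j}_{f_j}$, which gives $a_j\le f_j+c_j$. Also $a_j\ge f_j1_U$, since $U\subseteq P_j$. This proves (1).

For (2), we have $\ell^{Q_j}_{f_j}(s)\le f_j(s)1_{Q_j}(s)$, so
\[
\sum_jc_j(t)\le\sum_{j>J(t)}f_j(t)+2\sum_{s\sqsubset t,\ s\text{ active}}\ \sum_{j>J(s)}f_j(s)\le\delta+2\sum_{n\ge0}\delta\,2^{-n}=\varepsilon.
\]
For (3), if $f_j$ vanishes outside $U$, then $f_j1_{P_j}=f_j$ and $\ell^{P_j}_{f_j}=0$.

Finally, mass is diverted only at plays $s\in U$, and it then stays in $T_{J(s)}$. If $t\in P_j\setminus U$ and $f_j(t)\ne0$, then $t\in T_j\subseteq T_{J(t_U)}$. So $a_j$ and $c_j$ vanish outside $U'$.
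\end{proof}

\begin{proposition}\label{prop:key}
If $(f_j)$ and $(f'_j)$ are decompositions of the same strategy, then $\sum_j\Phi(f_j)=\sum_j\Phi(f'_j)$.
\end{proposition}
\begin{proof}
Call the two sums $M$ and $N$.

\emph{Approximation.} We choose ranked trees $X\subseteq U_0\subseteq U_1\subseteq\cdots$ such that $f_m$ and $f'_m$ vanish outside $U_m$. Given $U_m$, apply Lemma~\ref{lem:local} to each decomposition with $\varepsilon=2^{-m-2}$. This gives $a_{m,j},c_{m,j}$ and $a'_{m,j},c'_{m,j}$. By Lemma~\ref{lem:trees}(1), we can choose $U_{m+1}$ so that all of these vanish outside it. Put
\[
a_m=\sum_ja_{m,j},\qquad c_m=\sum_jc_{m,j},
\]
and define $a'_m$ and $c'_m$ likewise. Put $e_m=c_m+c'_m$. These are well-founded martingales, with $e_m\le2^{-m-1}$ and
\begin{equation}\label{eq:sandwich}
1_{U_m}\le a_m,\,a'_m\le1_{U_{m+1}}+e_m.
\end{equation}

\emph{Telescoping.} Put $d_{m,j}=a_{m+1,j}-a_{m,j}+c_{m,j}$. On $U_{m+1}$ we have $a_{m,j}\le f_j+c_{m,j}\le a_{m+1,j}+c_{m,j}$, and elsewhere $a_{m,j}=0$. So $d_{m,j}$ is nonnegative, and is a well-founded martingale.

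For $m\ge j$ we have $a_{m,j}=f_j$, and hence $d_{m,j}=c_{m,j}$. The remaining terms satisfy the finite identity
\[
f_j+\sum_{m<j}c_{m,j}=a_{0,j}+\sum_{m<j}d_{m,j}.
\]
Apply Lemma~\ref{lem:phi}(1), and add $\sum_{m\ge j}\Phi(c_{m,j})$ to both sides:
\[
\Phi(f_j)+\sum_m\Phi(c_{m,j})=\Phi(a_{0,j})+\sum_m\Phi(d_{m,j}).
\]
Now sum over $j$. The total weight is finite. For each fixed $m$, the sums over $j$ are well-founded, so Lemma~\ref{lem:phi}(1) applies again. After adding $\sum_m\Phi(c'_m)$ and putting $E=\sum_m\Phi(e_m)$, we get
\begin{equation}\label{eq:M}
M+E=\Phi(a_0)+\sum_m\Phi(a_{m+1}-a_m+e_m).
\end{equation}
By symmetry,
\begin{equation}\label{eq:N}
N+E=\Phi(a'_0)+\sum_m\Phi(a'_{m+1}-a'_m+e_m).
\end{equation}

\emph{Interleaving.} Let $b_m$ be $a_m$ for even $m$ and $a'_m$ for odd $m$. By \eqref{eq:sandwich}, each $b_{m+1}-b_m+e_m$ is nonnegative. So we can form
\[
Z=\Phi(b_0)+\sum_m\Phi(b_{m+1}-b_m+e_m),
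\]
whose weight is finite by telescoping. Grouping the terms $m=2n$ and $m=2n+1$ turns both $Z$ and \eqref{eq:M} into
\[
\Phi(a_0)+\sum_n\Phi(a_{2n+2}-a_{2n}+e_{2n}+e_{2n+1}).
\]
Alternatively, group the initial term with $m=0$, and $m=2n+1$ with $m=2n+2$. This turns both $Z$ and \eqref{eq:N} into
\[
\Phi(a'_1+e_0)+\sum_n\Phi(a'_{2n+3}-a'_{2n+1}+e_{2n+1}+e_{2n+2}).
\]
Hence $M+E=N+E$.

\emph{Cancellation.} The program $\sum_j[f_j]$ solves $1$, and $2^{m+1}e_m\le1$. So Lemma~\ref{lem:phi}(2) gives $B_m$ with $2^{-m-1}M=\Phi(e_m)+B_m$. Summing over $m$ gives $M=E+B$ for some $B$. Similarly $N=E+B'$. Therefore
\[
M+M=M+E+B=N+E+B=N+M,
\]
and symmetrically $N+N=M+N$. So $2M=2N$, and multiplying by $\frac12$ gives $M=N$.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
Over any Borel signature and in any context, two programs are trace equivalent iff they are tensor-equivalent.
\end{theorem}
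\begin{proof}
Soundness is Proposition~\ref{prop:sound}. Conversely, take normal forms of two trace equivalent programs, by Proposition~\ref{prop:nf}. By Lemma~\ref{lem:trace}, their strategies are victorious and trace equivalent. By Lemma~\ref{lem:common}, they have a common substrategy. Restrict both decompositions to it. By Lemma~\ref{lem:phi}(3), this does not change the programs that they represent. Now apply Proposition~\ref{prop:key}.
\end{proof}

\section{Incompleteness with Nondeterminism}\label{sec:nondet}

In this section, programs are finite closed terms built from I/O operations of finite arity, binary probabilistic choice $+_p$ for $0<p<1$, and binary nondeterministic choice $\oplus$.

As in \cite{BGL}, a \emph{trace strategy} $\tau$ assigns to each rootless passive play the probability of producing its outputs when given its inputs. The trace strategy $\Req\,k?(\tau_i)_i$ sends $k$ to $1$, sends $k.i.s$ to $\tau_i(s)$, and is zero elsewhere. The ways of resolving the nondeterminism in a program form a nonempty convex set:
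\begin{align*}
R(\Req\,k?(M_i)_i)&=\{\Req\,k?(\tau_i)_i:\tau_i\in R(M_i)\text{ for all }i\},\\
R(M+_pN)&=pR(M)+(1-p)R(N),\\
R(M\oplus N)&=\mathrm{conv}(R(M)\cup R(N)).
\end{align*}
The law $\Tr_\rho(\tau)$ of the stopped play is the restriction of $\tau$ to the plays that follow $\rho$ and at which $\rho$ is undefined. The maps $\Tr_\rho$ are affine and jointly injective.

\begin{definition}
Programs $M$ and $N$ are \emph{trace equivalent} when $R(M)$ and $R(N)$ have the same image under every $\Tr_\rho$. An equation between terms with variables is \emph{sound} when all its closed instances are trace equivalences. Its \emph{depth} is the greatest nesting of I/O operations on either side.
\end{definition}

So each user observes a convex set of possible distributions. This relation is a congruence. Without $\oplus$ it is probabilistic trace equivalence, and without $+_p$ it is equality of trace sets.

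The standard theory of $\oplus$ and $+_p$ is that of convex semilattices \cite{BSV}. Its tensor with I/O adds the laws that each I/O operation commutes with $\oplus$ and with $+_p$. These laws are sound, because a counterstrategy explores at most one argument of an operation. All the equations of the tensor have depth at most $1$.

Fix the signature with unary operations $\opa,\opb$, a binary operation $\star$, and constants $\opc,\ope$.

\begin{lemma}\label{lem:code}
For each $d\ge1$ there are trace equivalent programs $M$ and $N$ with $R(M)\ne R(N)$, such that:
\begin{enumerate}
\item for every member of $R(M)$, the first $d$ outputs lie in $\{\opa,\opb\}$ with probability $1$;
\item two members of $R(M)$ that agree on all plays beginning with $\opa$ are equal, and likewise for $\opb$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $W=\{\opa,\opb\}^d$, $n=2^d$ and $Q=W\times\{0,1\}$. For $y\in(0,1)^Q$, let $M_y$ be the uniform probabilistic mixture, over the words $w\in W$, of the programs
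\[
w\bigl((\opc+_{y(w,0)}\ope)\star(\opc+_{y(w,1)}\ope)\bigr).
\]
Then $R(M_y)$ is a singleton $\{\tau_y\}$, and $y\mapsto\tau_y$ is affine and injective. After each word $w$, a counterstrategy supplies at most one input to $\star$. So each $\Tr_\rho(\tau_y)$ depends only on the restriction of $y$ to some set of $n$ coordinates.

Assign distinct real numbers to the $2n$ members of $Q$. Let $L\subseteq\mathbb R^Q$ consist of the vectors of values of the polynomials of degree less than $n$. By interpolation, the projection of $L$ onto any $n$ coordinates is a bijection.

Let $y_0=(\frac12,\ldots,\frac12)$. Choose a polytope $C\subseteq(y_0+L)\cap(0,1)^Q$ that is a neighbourhood of $y_0$ in $y_0+L$. Each of the finitely many projections of $C$ onto $n$ coordinates is a neighbourhood of the projection of $y_0$. So there is a point $y_1\notin y_0+L$, close to $y_0$, each of whose projections lies in the corresponding projection of $C$.

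Let $M$ be the nondeterministic choice of the $M_y$ over the vertices $y$ of $C$, and put $N=M\oplus M_{y_1}$. Then $R(M)=\{\tau_y:y\in C\}$. This set omits $\tau_{y_1}$, but its image under each $\Tr_\rho$ contains $\Tr_\rho(\tau_{y_1})$. So $M$ and $N$ are trace equivalent, and $R(M)\ne R(N)$.

Property (1) is clear. For (2), if $\tau_y$ and $\tau_{y'}$ agree on the plays with a given first letter, then $y-y'\in L$ vanishes at $n$ coordinates, and so is zero.
\end{proof}

\begin{lemma}\label{lem:unary}
If $t=t'$ is a sound equation in which $\star$ does not occur, then $R(t\theta)=R(t'\theta)$ for every closed substitution $\theta$.
\end{lemma}
\begin{proof}
Treating variables as further constants, we obtain from $t$ a convex set $P_t$ of distributions on words $wz$, where $w\in\{\opa,\opb\}^*$ and $z$ is a variable or a constant. By induction on $t$, using the convexity of the sets $R(z\theta)$, the set $R(t\theta)$ consists of the mixtures
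\[
\sum_{wz}\pi(wz)\,w(\tau_{wz})\qquad\text{with }\pi\in P_t\text{ and }\tau_{wz}\in R(z\theta).
\]
So it suffices to show that $P_t=P_{t'}$.

Let the equation have depth $d$ and variables $z_1,z_2,\ldots$. Substitute $\opa^{d+1}\opb^m\opc$ for $z_m$. This is injective on the words $wz$ with $w$ of length at most $d$. The counterstrategy that always answers $\opa$ and $\opb$ observes the whole resulting word. So soundness gives $P_t=P_{t'}$.
\end{proof}

\begin{theorem}\label{thm:nondet}
Over the above signature, no set of sound equations of bounded depth proves all trace equivalences between closed programs. In particular, the tensor of convex semilattices with I/O is incomplete. It remains so after adding finitely many sound equation schemes with real parameters.
\end{theorem}
\begin{proof}
Let $d\ge1$ bound the depth, and take $M$ and $N$ from Lemma~\ref{lem:code}. A derivation of $M=N$ gives a finite chain of closed programs. Each step replaces a subterm $t\theta$ by $t'\theta$, where $t=t'$ is a sound equation of depth at most $d$. Consider a step that starts from a program $M'$ with $R(M')=R(M)$. We show that $R(t\theta)=R(t'\theta)$. The step then preserves $R$, so the chain cannot reach $N$.

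Let $s$ be the active play that leads to the subterm. By induction on the surrounding context, there are $\lambda>0$ and a nonnegative function $\tau_0$ on passive plays such that
\begin{equation}\label{eq:context}
\tau_0+\lambda\,(s.\tau)\in R(M)\qquad\text{for all }\tau\in R(t\theta).
\end{equation}
Here $s.\tau$ sends $s.u$ to $\tau(u)$, and is zero on other plays.

Suppose that $s$ is nonempty. Then the strategies in \eqref{eq:context} differ only on plays that begin with the first output of $s$. By Lemma~\ref{lem:code}(2), they are all equal. So $R(t\theta)$ is a singleton. Since $t'\theta$ is trace equivalent to $t\theta$, and the maps $\Tr_\rho$ are jointly injective, $R(t'\theta)$ is the same singleton.

Suppose that $s$ is empty. By \eqref{eq:context} and Lemma~\ref{lem:code}(1), no member of $R(t\theta)$ can produce $\star$ among its first $d$ outputs. By trace equivalence, the same holds for $R(t'\theta)$. An occurrence of $\star$ in $t$ or $t'$ would be produced among the first $d$ outputs with positive probability, since the depth is at most $d$. So there is none, and Lemma~\ref{lem:unary} applies.
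\end{proof}

\section{Monads and Theories}\label{sec:monads}

We return to the continuous language. A \emph{model} of the tensor theory for $S$ consists of sets $\mathcal A(X)$, indexed by spaces, with operations $\Req$, $\kappa\cdot(-)$ and $\case$ that satisfy (P), (C) and (T).

The laws (P) and (C) say that $\mathcal A$ is a contravariant functor on the Kleisli category of the Giry monad over standard Borel spaces, taking countable coproducts to products. So $\mathcal A$ is a model of that monad in the style of Lawvere, and (T) makes the I/O operations commute with this structure. For example, a quasi-Borel space \cite{HKSY} that is an algebra for the probability monad, and has commuting I/O operations, gives a model: let $\mathcal A(X)$ be the set of morphisms from $X$ into it.

For a space $V$, let $S+V$ be the signature with an additional output of empty arity for each $v\in V$. Let $\Vict_S(V)(X)$ be the set of victorious $(S+V)$-strategies over $X$, modulo trace equivalence.

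\begin{corollary}\label{cor:monad}
For every Borel signature $S$ and space $V$, the family $\Vict_S(V)$ is the free model of the tensor theory on one generator in context $V$.
\end{corollary}
\begin{proof}
Programs modulo $\equiv$ form the initial model for $S+V$. By Theorems~\ref{thm:def} and~\ref{thm:complete}, this model is $\Vict_S(V)$. It remains to see that a model for $S+V$ amounts to a model $\mathcal A$ for $S$ with an element $\eta\in\mathcal A(V)$.

Given the former, let $\eta$ be the request whose output map is the identity of $V$. By (T), the request for any $o\colon X\to V$ equals $o\cdot\eta$. By (C) and (T), requests for maps into $K+V$ are then determined by cases. Conversely, given $\eta$, these formulas define the new requests. They satisfy (T), because for maps into $V$ its side condition says that $\kappa;o'=o$. Homomorphisms correspond in the same way.
\end{proof}

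Thus $V\mapsto\Vict_S(V)$ is the tensor of the Giry monad with I/O, as a monad relative to standard Borel spaces.

\section{Conclusions}

For continuous probability, commutation of sampling with I/O accounts for all trace equivalences of well-founded programs, and almost-sure termination characterizes the definable strategies. The cancellation law, which \cite{BGL} identified as the obstacle to completeness, is therefore admissible in the continuous calculus. The constructions of Sections~\ref{sec:nf} and~\ref{sec:complete} can also be read discretely, with arbitrary sets, countably supported kernels and arbitrary ordinal ranks, although we have not pursued that reading here.

With both probability and nondeterminism, a complete set of equations must have unbounded depth. Theorem~\ref{thm:nondet} leaves open whether finitely many conditional rules suffice. We also do not know whether provability in the tensor of convex semilattices with I/O is decidable for rational probabilities. On the continuous side, the natural next cases are scoring and loops that diverge with positive probability.

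\end{document}
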